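\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{\Large \textbf{Virtual Yang-Baxter cocycle invariants via winding numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ceniceros and Nelson that a compatible
pair of cocycles on a finite virtual biquandle defines an invariant of virtual
links. Adding a coboundary which depends on winding numbers makes the crossings
on a chosen virtual arc weightless, and makes all other weights independent of
where that arc runs. This settles every detour move at once, with no analysis
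of oriented virtual Reidemeister moves. The proof covers both the one-variable
and the two-variable invariant, with coefficients in any abelian group.
\end{abstract}

\textsc{Keywords:} Virtual biquandles, cocycle invariants, detour move,
Alexander numbering

\textsc{2020 MSC:} 57K12

\section{\large \textbf{Introduction}}

In \cite{CN}, Ceniceros and Nelson combined the cocycle invariants of
\cite{CES} with the virtual biquandles of \cite{KM}. They weight the classical
crossings of a colored diagram by a Yang-Baxter cocycle $\phi$ and the virtual
crossings by a second cocycle $v$. Their main theorem says that the multiset of
total weights is a virtual link invariant when $\phi$ and $v$ are
\textit{compatible}, and that the classical and virtual totals may be recorded
separately when they are \textit{strongly compatible}.

The proof in \cite{CN} splits the detour move into four local moves. It takes
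the behavior of colorings under these moves from \cite{KM}, computes the
weights in six oriented cases, and reduces the other orientations and crossing
signs to these by sequences of type II moves. The noncommutative version in
\cite{FG} is proved on the same plan, with the same reduction lemma. The
version for abelian coefficient groups in \cite{BCN} also rests on the local
moves.

Here we treat the detour move whole. After each color is normalized by a
winding number, a detour changes only two things: the crossings on the rerouted
arc, and the winding numbers at the other crossings. A single telescoping
correction to the weights (Lemma \ref{lem:main}) makes both changes invisible.
No local virtual move and no reduction of orientations is needed, and the
invariance of colorings under detours is proved along the way. The only result
we quote is the classical one from \cite{CES}, which involves no virtual
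crossings and is also the starting point of \cite{CN}.

The normalization of colors is not new. Nikonov \cite{N} and Elhamdadi and
Singh \cite{ES} showed that virtual biquandle colorings correspond to colorings
by a twisted ordinary biquandle, and a linear form of the idea appears in
\cite{BF}. Lemma \ref{lem:label} is a direct proof of this correspondence.
Weights depending on winding numbers (the \textit{Alexander numbering}) occur
in \cite{TW,KLT}, and the cancellation of coboundaries in a state sum is
standard. The contribution of this note is the correction in Lemma
\ref{lem:main} and its use for detours.

Sections 2, 3 and 4 set up diagrams, colorings and weights respectively.
Section 5 contains the proof. Section 6 gives an example and two by-products,
and section 7 poses some questions.

\section{\large \textbf{Virtual links and levels}}

A \textit{virtual link diagram} \cite{K} is a finite family of oriented closed
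plane curves in general position, with each double point marked as a positive,
negative or virtual crossing. Cutting at all crossings, virtual ones included,
divides it into \textit{semiarcs}. A \textit{detour move} erases an arc
containing no classical crossings and draws a new arc with the same endpoints,
all of whose crossings are declared virtual. \textit{Virtual isotopy} is
generated by planar isotopy, classical Reidemeister moves and detour moves.
Each local virtual Reidemeister move, however oriented, is a special detour.

\begin{definition}
The \textit{level} $\lambda(e)$ of a semiarc $e$ is the winding number of the
whole diagram about a point just to the right of $e$.
\end{definition}

We view every crossing with both strands pointing upward, and we list its two
inputs and its two outputs in the order (right, left). The winding number rises
by one when we step over a strand from its right to its left. Hence at every
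crossing there is an integer $k$, the \textit{level of the crossing}, such that
\begin{equation}\label{eq:level}
\text{the inputs have levels }(k,k+1)\text{ and the outputs have levels }(k,k+1).
\end{equation}

\section{\large \textbf{Virtual biquandles and labelings}}

\begin{definition}
A \textit{biquandle} is a set $T$ with a bijection $R(a,b)=(b_a,a^b)$ of
$T\times T$ such that
\begin{enumerate}
\item $(R\times 1)(1\times R)(R\times 1)=(1\times R)(R\times 1)(1\times R)$;
\item for each $b$, the maps $a\mapsto a^b$ and $a\mapsto a_b$ are bijective;
\item for each $a$, there are unique $x,y$ with $R(x,a)=(x,a)$ and
$R(a,y)=(a,y)$.
\end{enumerate}
A \textit{virtual biquandle} $(T,S)$ is a biquandle with a bijection $S:T\to T$
such that $S\times S$ commutes with $R$.
\end{definition}

Fix a finite virtual biquandle $(T,S)$. A \textit{coloring} $f$ of a diagram
$D$ assigns an element of $T$ to each semiarc so that inputs $(a,b)$ have
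outputs
\[R(a,b),\qquad R^{-1}(a,b),\qquad (S^{-1}b,Sa)\]
at positive, negative and virtual crossings respectively. The set
$\mathrm{Col}(D)$ of colorings is the set $\mathrm{Hom}(VB(D),(T,S))$ of
\cite{CN}. We call $S^{-\lambda(e)}f(e)$ the \textit{label} of the semiarc $e$.

\begin{lemma}\label{lem:label}
Passing from colors to labels identifies $\mathrm{Col}(D)$ with the set of
assignments of elements of $T$ to semiarcs such that
\begin{enumerate}
\item each strand keeps its label through a virtual crossing, and
\item at a classical crossing of sign $\pm$, the input labels $(x,y)$ and
output labels $(x',y')$ satisfy $(x',Sy')=R^{\pm1}(x,Sy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:level}), the colors at a crossing of level $k$ are
$(S^kx,S^{k+1}y)$ and $(S^kx',S^{k+1}y')$. The virtual coloring rule becomes
$(x',y')=(y,x)$. In the classical rule $S^k$ cancels, since $S\times S$
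commutes with $R$.
\end{proof}

Neither rule mentions levels. So if $D'$ comes from $D$ by a detour, we get a
bijection $\mathrm{Col}(D)\to\mathrm{Col}(D')$: give the new arc the label of
the old one, and keep all other labels.

\section{\large \textbf{Cocycles and Boltzmann weights}}

Let $A$ be an abelian group; in \cite{CN}, $A=\mathbb{Q}$. A function
$\phi:T\times T\to A$ is a \textit{reduced Yang-Baxter 2-cocycle} if it
vanishes on the pairs fixed by $R$ and, for all $a,b,c\in T$,
\[\phi(a,b)+\phi(a^b,c)+\phi(b_a,c_{a^b})
=\phi(b,c)+\phi(a,c_b)+\phi(a^{c_b},b^c).\]
Given a second function $v:T\times T\to A$, put
\[w(a,b)=v(a,b)-v(S^{-1}b,Sa).\]
The following are the conditions of \cite{CN}, with the terms in $v$ collected
in pairs.

\begin{definition}
The function $v$ is an \textit{$S$-cocycle} if, for all $a,b,c\in T$,
\begin{equation}\label{eq:S}
w(a,b)-w(Sa,Sb)=w(a,S^{-1}c)+w(b,c)-w(S^{-1}b,S^{-1}c)-w(Sa,c).
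\end{equation}
A reduced Yang-Baxter 2-cocycle $\phi$ and an $S$-cocycle $v$ form a
\textit{compatible pair} if, for all $a,b,c\in T$,
\begin{equation}\label{eq:C}
\phi(a,b)-\phi(Sa,Sb)=w(a,S^{-1}c)+w(b,c)-w(b_a,S^{-1}c)-w(a^b,c).
\end{equation}
The pair is \textit{strongly compatible} if in addition
$\phi(Sa,Sb)=\phi(a,b)$ for all $a,b$.
\end{definition}

The \textit{weight} of a colored crossing is given by the table
\[\begin{array}{l|c|c|c}
 & \text{inputs} & \text{outputs} & \text{weight}\\ \hline
\text{positive} & (a,b) & (b_a,a^b) & \phi(a,b)\\
\text{negative} & (b_a,a^b) & (a,b) & -\phi(a,b)\\
\text{virtual} & (a,b) & (S^{-1}b,Sa) & w(a,b).
\end{array}\]
For a coloring $f$, let $BW_c(f)$ and $BW_v(f)$ be the sums of the weights of
the classical and of the virtual crossings, and let $BW(f)=BW_c(f)+BW_v(f)$.

We use the invariance of the classical state sum in its usual local form.

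\begin{proposition}[Carter, Elhamdadi and Saito \cite{CES}]\label{prop:CES}
Let $\phi$ be a reduced Yang-Baxter 2-cocycle, and let $D,D'$ differ by an
oriented classical Reidemeister move inside a disk. Each coloring of $D$ agrees
outside the disk with exactly one coloring of $D'$, and the two colorings have
the same sum of weights inside the disk.
\end{proposition}

\section{\large \textbf{Invariance}}

Fix a compatible pair $(\phi,v)$. A \textit{labeled crossing} $p$ consists of a
crossing type together with input labels $(x,y)$ and output labels $(x',y')$
obeying Lemma \ref{lem:label}. The level is not part of this data. Write
$W_k(p)$ for the weight of $p$ when it is placed at level $k$. For a virtual
crossing this is
\[w_k(x,y):=w(S^kx,S^{k+1}y)=v(S^kx,S^{k+1}y)-v(S^ky,S^{k+1}x),\]
so $w_k(x,x)=0$ and $w_k(y,x)=-w_k(x,y)$.

Raising the level of $p$ by one applies $S$ to its four colors. Thus for every
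labeled crossing $p$ and every $z\in T$,
\begin{equation}\label{eq:step}
W_k(p)-W_{k+1}(p)=w_k(x,z)+w_{k+1}(y,z)-w_k(x',z)-w_{k+1}(y',z).
\end{equation}
Indeed, with $c=S^{k+2}z$, this is (\ref{eq:C}), the negative of (\ref{eq:C}),
or (\ref{eq:S}), according to the row of the table to which $p$ belongs.

\begin{lemma}\label{lem:main}
For each $z\in T$ there is an $A$-valued function $U$ of labeled crossings such
that
\begin{enumerate}
\item $BW(f)=\sum_p U(p)$ for every coloring $f$ of every diagram, the sum
being over all crossings, and
\item $U(p)=0$ if $p$ is virtual and one of its strands has label $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $g_k:T\to A$ for $k\in\mathbb{Z}$ by $g_0=0$ and
$g_{k+1}(x)-g_k(x)=w_k(x,z)$. Set
\[U(p)=W_k(p)+g_k(x)+g_{k+1}(y)-g_k(x')-g_{k+1}(y').\]
Equation (\ref{eq:step}) says exactly that the right side does not change when
$k$ is replaced by $k+1$, so $U$ is well defined.

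In a colored diagram, evaluate $U$ at each crossing using its actual level. By
(\ref{eq:level}), a semiarc of level $j$ and label $u$ contributes $g_j(u)$ at
the crossing it enters and $-g_j(u)$ at the crossing it leaves. These terms
cancel, which proves the first claim. At a virtual crossing $(x',y')=(y,x)$, so
\[U(p)=w_k(x,y)+w_k(y,z)-w_k(x,z),\]
and this vanishes if $x=z$ or $y=z$.
\end{proof}

\begin{theorem}[Ceniceros and Nelson \cite{CN}]\label{thm:main}
If $(\phi,v)$ is a compatible pair, then the multiset
$\{BW(f)\mid f\in\mathrm{Col}(D)\}$, or equivalently
\[\Phi_{vYB}(D)=\sum_{f\in\mathrm{Col}(D)}t^{BW(f)},\]
is invariant under virtual isotopy. If the pair is strongly compatible, then so
is the multiset of pairs $(BW_c(f),BW_v(f))$, or equivalently
\[\sum_{f\in\mathrm{Col}(D)}t^{BW_c(f)}s^{BW_v(f)}.\]
\end{theorem}

\begin{proof}
For a classical Reidemeister move, Proposition \ref{prop:CES} gives a bijection
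of colorings which preserves $BW$.

For a detour, use the bijection following Lemma \ref{lem:label}. Given a
coloring, let $z$ be the label of the rerouted arc and take $U$ from Lemma
\ref{lem:main}. The crossings on the old arc and on the new arc, self-crossings
included, have $U=0$. Every other crossing occurs in both diagrams with the
same type and labels, and so with the same value of $U$. Hence $BW$ is
preserved.

These bijections do not depend on $(\phi,v)$. If the pair is strongly
compatible, then $(\phi,0)$ is also a compatible pair, and its total weight is
$BW_c$. So the bijections preserve $BW_c$, and therefore also $BW_v=BW-BW_c$.
\end{proof}

For a classical link we may compute on a diagram without virtual crossings.
This gives the remaining assertions of \cite{CN} about the invariant: on
classical links it equals the invariant of \cite{CES}, and in the strongly
compatible case a nonzero power of $s$ shows that a link is not classical.

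\section{\large \textbf{An example and two by-products}}

Nothing in this section is needed for Theorem \ref{thm:main}.

\begin{example}
We take a strongly compatible pair from \cite{CN}. Let $T=\mathbb{Z}_3$ with
$a^b=a_b=Sa=-a$. Put $\epsilon(0)=0$ and $\epsilon(\pm1)=1$, and let
$\phi(a,b)=v(a,b)=\epsilon(a)(1-\epsilon(b))$. Then
$w_k(x,y)=\epsilon(x)-\epsilon(y)$.

For the pair $(0,v)$ and $z=0$, the proof of Lemma \ref{lem:main} gives
$g_k(x)=k\epsilon(x)$. The correction at any crossing is
$\epsilon(y)-\epsilon(x)$, which cancels the weight of every virtual crossing.
Thus
\[BW_v(f)=\sum_{\text{classical crossings}}\big(\epsilon(y)-\epsilon(x)\big).\]
Consider the virtual Hopf link, the closed 2-braid with one positive and one
virtual crossing. Each of the nine pairs of inputs at the positive crossing
extends to a unique coloring, and the two-variable invariant is
$5+2s+2s^{-1}t$.
\end{example}

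Over the rationals, the same lemma shows that strong compatibility costs
nothing.

\begin{corollary}\label{cor:avg}
Let $A=\mathbb{Q}$. For every compatible pair there is a strongly compatible
pair giving the same value $BW(f)$ for every coloring $f$ of every diagram.
\end{corollary}

\begin{proof}
Lemmas \ref{lem:label} and \ref{lem:main} use only property (\ref{eq:level}) of
$\lambda$, so they hold for $\lambda+1$, with the same $U$. The labels of
$S\circ f$ with respect to $\lambda+1$ are those of $f$ with respect to
$\lambda$. Hence $BW(S\circ f)=BW(f)$. Now average $\phi$ and $v$ over the
finite group generated by $S\times S$. The conditions on a compatible pair are
linear and are preserved by this group, so the averaged pair is strongly
compatible. Its total weight on $f$ is the average of the numbers
$BW(S^j\circ f)$, which is $BW(f)$.
\end{proof}

\begin{remark}
In \cite{CN}, condition (\ref{eq:S}) is expressed through a chain complex.
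Labels also shorten that construction. On $\mathbb{Q}[T^n]$, let
$\partial=\sum_i(-1)^i(\partial^1_i-\partial^2_i)$, where
\begin{align*}
\partial^1_i(a_1,\dots,a_n)&=(Sa_1,\dots,Sa_{i-1},a_{i+1},\dots,a_n),\\
\partial^2_i(a_1,\dots,a_n)&=(a_1,\dots,a_{i-1},S^{-1}a_{i+1},\dots,S^{-1}a_n).
\end{align*}
Let $\omega_n(a_1,\dots,a_n)$ have $i$th entry $S^{2i-n-1}a_{n+1-i}$, and put
$\sigma_n=(-1)^{n(n-1)/2}\omega_n$. The \textit{$S$-complex} has chain groups
$(1+\sigma_n)\mathbb{Q}[T^n]$.

In the coordinates $x_i=S^{-i}a_i$, the map $\partial_i^2$ deletes $x_i$, the
map $\partial_i^1$ is $S\partial^2_i$ with $S$ acting diagonally, and
$\omega_n$ reverses the tuple. So $\partial=(S-1)d$, where $d$ is the usual
alternating sum of deletions. Since $S$ commutes with $d$ and $\omega_n$, while
$d^2=0$ and $d\omega_n=(-1)^{n-1}\omega_{n-1}d$, we get $\partial^2=0$ and
$\partial\sigma_n=\sigma_{n-1}\partial$. Thus the $S$-complex is a complex.
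Finally $w=v\circ(1+\sigma_2)$, so the cocycle condition
$v\circ\partial\circ(1+\sigma_3)=0$ is $w\circ\partial=0$, which is
(\ref{eq:S}).
\end{remark}

\section{\large \textbf{Further questions}}

Our argument uses the special form $(a,b)\mapsto(S^{-1}b,Sa)$ of the virtual
coloring rule, and it uses commutativity of $A$. It therefore does not cover
the setting of \cite{FG}, where the virtual rule may be a more general
involutive solution of the Yang-Baxter equation and the weights need not
commute. Is there a substitute for the level in that setting?

Corollary \ref{cor:avg} divides by the order of $S$. With torsion coefficients,
can a compatible pair distinguish two virtual links which no strongly
compatible pair on the same virtual biquandle distinguishes?

\begin{thebibliography}{99}

\bibitem{BF} A. Bartholomew and R. Fenn. Quaternionic invariants of virtual
knots and links. \textit{J. Knot Theory Ramifications} \textbf{17} (2008)
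231--251.

\bibitem{BCN} A. Bishop, J. Ceniceros and S. Nelson. Virtual biquandle cocycle
quiver representations. arXiv:2511.13635.

\bibitem{TW} J. S. Carter, M. Elhamdadi and M. Saito. Twisted quandle homology
theory and cocycle knot invariants. \textit{Algebr. Geom. Topol.} \textbf{2}
(2002) 95--135.

\bibitem{CES} J. S. Carter, M. Elhamdadi and M. Saito. Homology theory for the
set-theoretic Yang-Baxter equation and knot invariants from generalizations of
quandles. \textit{Fund. Math.} \textbf{184} (2004) 31--54.

\bibitem{CN} J. Ceniceros and S. Nelson. Virtual Yang-Baxter cocycle
invariants. \textit{Trans. Amer. Math. Soc.} \textbf{361} (2009) 5263--5283.
arXiv:0708.4254.

\bibitem{ES} M. Elhamdadi and M. Singh. Bridging colorings of virtual links
from virtual biquandles to biquandles. \textit{Canad. Math. Bull.} (2025).
arXiv:2312.05663.

\bibitem{FG} M. A. Farinati and J. Garc\'ia Galofre. Virtual link and knot
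invariants from non-abelian Yang-Baxter 2-cocycle pairs. \textit{Osaka J.
Math.} \textbf{56} (2019) 525--547.

\bibitem{KLT} S. Kamada, V. Lebed and K. Tanaka. The shadow nature of positive
and twisted quandle cocycle invariants of knots. arXiv:1409.4072.

\bibitem{K} L. H. Kauffman. Virtual knot theory. \textit{European J. Combin.}
\textbf{20} (1999) 663--690.

\bibitem{KM} L. H. Kauffman and V. O. Manturov. Virtual biquandles.
\textit{Fund. Math.} \textbf{188} (2005) 103--146.

\bibitem{N} I. Nikonov. Virtual index cocycles and invariants of virtual links.
arXiv:2011.00248.

\end{thebibliography}

\end{document}
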